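\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Conformal Covariance\\ in the Brownian Loop Soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camia, Gandolfi and Kleban showed that the renormalized $n$-point functions of the layering and
winding operators of the Brownian Loop Soup converge and transform like correlators of conformal
primaries. We give a short proof that treats both operators at once. By Brownian scaling, the
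renormalized correlator is constant once the cutoff is small. A Lipschitz bound then gives
covariance as an inequality, and the inverse map gives the opposite inequality. The same argument
applies to the layering model in the plane, where we also recover the 2- and 3-point functions.
\end{abstract}

\section{Introduction}

\subsection{The Brownian Loop Soup}

Picture a plane littered with closed, tangled threads of every size, placed without regard for one
another. Standing at a point, one may count the threads that enclose it, or the turns they make
around it. Neither count converges, since each doubling of scale brings on average the same number
of new threads. An exact form of this observation is the main ingredient of our proof.

Let $B$ be a standard planar Brownian bridge of duration $1$ from $0$ to $0$, and let $\A$ be area.
The \emph{Brownian loop measure} $\mu$ is defined by
\begin{equation}\label{mu}
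\int G\,d\mu=\E\int_0^\infty\frac{dt}{2\pi t^2}\int_\C G\big(x+\sqrt t\,B\big)\,d\A(x)
\end{equation}
for nonnegative functions $G$ of an oriented loop that ignore its root and parametrization. We write
$\mu_D$ for its restriction to loops in a domain $D$. The Brownian Loop Soup (BLS) in $D$ with
intensity $\lambda>0$ is the Poisson process with intensity measure $\lambda\mu_D$. It was
introduced by Lawler and Werner, who proved \cite[Proposition 6]{LW} that
\begin{equation}\label{inv}
\text{a conformal bijection $f:D\to D'$ between planar domains carries $\mu_D$ to $\mu_{D'}$.}
\end{equation}

\subsection{Motivation}

Prompted by a model of random disks \cite{FK}, Camia, Gandolfi and Kleban \cite{CGK} built two
families of operators from the BLS and proved that their correlators are conformally covariant.
These correlators were later realized as lattice scaling limits and as moments of random fields
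\cite{BCL,LJ,CGPR}, and some were computed exactly \cite{CFGK}.

The proof in \cite{CGK} (see also \cite{C}) sorts loops by the subset of points they cover, and in
the winding model by their winding numbers. It passes between three cutoffs: diameter, duration and
containment in a disk. It then bounds the mass of the loops caught between a small disk and the
conformal image of another. The last two steps rely on Werner's formula for conformal restriction
measures \cite[Proposition 3]{W}. Le Jan \cite{LJ} obtains the winding masses by zeta regularization
instead, with a cutoff defined through uniformizing maps. Aru and Lupu \cite{AL} compare several
cutoffs for loops of odd winding using spectral zeta functions.

Our aim is to show that all of these steps can be dropped. We keep the diameter cutoff throughout,
put all the weights into one positive measure, and prove only a one-sided bound.

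Several ingredients are borrowed. The exponential formula for Poisson processes is already noted in
\cite{CGK}, and the eventual constancy of the renormalized correlator is implicit there and related
to the martingale of \cite{LJ}. Lemma~\ref{scaling} is an instance of the location--scale--shape
decomposition of Nacu and Werner \cite{NW}; the appendix of \cite{CGK} makes the same calculation
for the duration cutoff. Lemma~\ref{thin} is due to \cite{NW}, and our proof adapts theirs. What we
add is the direct route from scaling to covariance in Section~\ref{finite}.

\subsection{Correlation functions in the Brownian Loop Soup}

Let $\bar\gamma$ be the complement of the unbounded component of $\C\setminus\gamma$. We say that
$\gamma$ \emph{covers} the points of $\bar\gamma$. Since $\bar\gamma$ lies in the convex hull of
$\gamma$, the two sets have the same diameter. Each model is specified by an integer $q_\gamma(z)$.

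\paragraph{Layering number:} $q_\gamma(z)$ is $1$ if $\gamma$ covers $z$, and $0$ otherwise.

\paragraph{Winding number:} $q_\gamma(z)$ is the winding number of $\gamma$ around $z$, taken to be
$0$ if $z\in\gamma$.

\medskip
In both models $q_\gamma(z)=0$ unless $\gamma$ covers $z$, and $q_{a\gamma+b}(az+b)=q_\gamma(z)$ for
$a\neq0$. Give the loops of the soup independent fair signs $X_\gamma$, and set
\[
N(z)=\sum_\gamma X_\gamma\,q_\gamma(z),\qquad V_\beta(z)=e^{i\beta N(z)},\qquad\beta\in\mathbb R.
\]
In the winding model the signs do not change the law of $N$, because reversing a loop preserves
$\mu$ and negates $q_\gamma$. In the expectation $\langle\cdot\rangle_{\delta,D}$ we keep only the
loops in $D$ with $\diam\gamma\ge\delta$. In $\langle\cdot\rangle_{\delta,R}$ we keep the loops in
$\C$ with $\delta\le\diam\gamma<R$. The points $z_1,\dots,z_n$ are always distinct.

\section{Summary and results}\label{summary}

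We prove the following results of \cite{CGK}.

\begin{itemize}
\item In a bounded domain, for both models, the $n$-point function divided by
$\prod_j\delta^{2\Delta(\beta_j)}$ has a finite positive limit as $\delta\to0$. This limit is
conformally covariant (Theorem~\ref{main}).

\item The dimensions $\Delta(\beta)$ are $2\pi$-periodic. For layering and winding, respectively,
\begin{equation}\label{dims}
\Delta_\ell(\beta)=\frac{\lambda}{10}(1-\cos\beta),\qquad
\Delta_w(\beta)=\frac{\lambda\,\beta(2\pi-\beta)}{8\pi^2}\qquad(0\le\beta<2\pi).
\end{equation}

\item In the plane, the layering correlators have a covariant limit under the charge conservation
condition
\begin{equation}\label{cc}
\beta_1+\dots+\beta_n\in2\pi\Z .
\end{equation}
When \eqref{cc} fails, the correlators of both models vanish (Theorem~\ref{plane}).

\item The 2- and 3-point layering functions in the plane are explicit products of powers of the
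distances (Theorem~\ref{twothree}).
\end{itemize}

\paragraph{Domains with holes:} The statements in \cite{CGK} do not mention connectivity, and for
domains with holes they need a proviso. Let $O_D$ be the unbounded component of $\C\setminus D$. We
say that a conformal bijection $f:D\to D'$ of bounded domains \emph{preserves the outer boundary}
if, for some sequence $w_k\in D$, both $\dist(w_k,O_D)$ and $\dist(f(w_k),O_{D'})$ tend to $0$. This
is automatic when $D$ is simply connected. Without it, covariance is false in general
(Remark~\ref{annulus}).

\paragraph{What is quoted:} Apart from textbook facts, convergence and covariance use only
\eqref{inv}. To put the dimensions in the numerical form \eqref{dims} we use, as \cite{CGK} does,
the mean areas computed by Garban and Trujillo Ferreras \cite{GT}:
\begin{equation}\label{areas}
\E\,\A(\bar B)=\frac\pi5,\qquad
\E\,\A\{w: B\text{ has winding number $k$ around }w\}=\frac1{2\pi k^2}\quad(k\ne0).
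\end{equation}
Remark~\ref{mobius}, on which nothing else depends, also quotes a theorem of Werner.

\section{Correlators of the layering and winding operators}

\subsection{The weight of the loops around one point}

Define
\begin{equation}\label{Delta}
\Delta(\beta)=\frac{\lambda}{2\pi}\,\E\int_\C\big(1-\cos(\beta q_B(w))\big)\,d\A(w).
\end{equation}
This is finite, since the integral is at most $2\A(\bar B)\le2\pi(\diam B)^2$. Inserting
\eqref{areas} gives \eqref{dims}; for winding, use
$\sum_{k\ge1}(1-\cos k\beta)/k^2=\beta(2\pi-\beta)/4$ on $[0,2\pi]$.

\begin{lemma}\label{scaling}
In both models, for $z\in\C$ and $0<\delta\le R<\infty$,
\[
\lambda\int_{\{\delta\le\diam\gamma<R\}}\big(1-\cos(\beta q_\gamma(z))\big)\,d\mu(\gamma)
=2\Delta(\beta)\log\frac R\delta .
\]
\end{lemma}

\begin{proof}
In \eqref{mu} substitute $x=z-\sqrt t\,w$, so that $d\A(x)=t\,d\A(w)$ and $q_\gamma(z)=q_B(w)$. By
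Tonelli's theorem the left side equals
\[
\lambda\,\E\left[\int_\C\big(1-\cos(\beta q_B(w))\big)\,d\A(w)
\int_{(\delta/\diam B)^2}^{(R/\diam B)^2}\frac{dt}{2\pi t}\right].
\]
The integral over $t$ is $\pi^{-1}\log(R/\delta)$, whatever the value of $\diam B$.
\end{proof}

In particular, the layering case with $\beta=\pi$ shows that
\begin{equation}\label{fin}
\mu(z\in\bar\gamma,\ \delta\le\diam\gamma<R)<\infty .
\end{equation}

\subsection{The correlators as loop integrals}

For a domain $D$ containing $z_1,\dots,z_n$, put
\[
F(\gamma)=1-\cos\Big(\sum_j\beta_jq_\gamma(z_j)\Big),\qquad
d\nu=\lambda F\,d\mu_D,\qquad M(\delta)=\nu(\diam\gamma\ge\delta).
\]
Thus $\nu$ is a positive measure, carried by loops that cover at least one $z_j$. Averaging over the
signs turns $\prod_jV_{\beta_j}(z_j)$ into $\prod_\gamma(1-F(\gamma))$. A Poisson process with
finite intensity measure $\rho$ satisfies $\E\prod_\gamma(1-F(\gamma))=\exp(-\int F\,d\rho)$. By
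\eqref{fin} this applies to the retained loops that cover some $z_j$. Hence, for bounded $D$ and for
$D=\C$ respectively,
\begin{equation}\label{exp}
\Big\langle\prod_jV_{\beta_j}(z_j)\Big\rangle_{\delta,D}=e^{-M(\delta)}>0,\qquad
\Big\langle\prod_jV_{\beta_j}(z_j)\Big\rangle_{\delta,R}=e^{-\nu(\delta\le\diam\gamma<R)} .
\end{equation}
For $n=1$, Lemma~\ref{scaling} gives the 1-point function
$\langle V_\beta(z)\rangle_{\delta,R}=(R/\delta)^{-2\Delta(\beta)}$.

\section{Conformal covariance of the $n$-point functions}

Write $\Delta_j=\Delta(\beta_j)$ and $\Sigma=\sum_j\Delta_j$. Let $m$ be the smallest of the
distances $|z_i-z_j|$, $i\neq j$, and $\dist(z_j,\partial D)$.

\subsection{Both models in finite domains}\label{finite}

The following theorem combines Theorems 4.1 and 4.3 of \cite{CGK}.

\begin{theorem}\label{main}
Let $D$ be a bounded domain. In either model,
\[
\phi_D(\bs z;\bs\beta)=\lim_{\delta\to0}\delta^{-2\Sigma}
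\Big\langle\prod_{j=1}^nV_{\beta_j}(z_j)\Big\rangle_{\delta,D}
\]
exists in $(0,\infty)$, and the limit is attained for every $\delta\le m$. Let $f:D\to D'$ be a
conformal bijection onto a bounded domain, preserving the outer boundary if $D$ is not simply
connected, and let $z_j'=f(z_j)$. Then
\begin{equation}\label{cov}
\phi_{D'}(\bs z';\bs\beta)=\prod_{j=1}^n|f'(z_j)|^{-2\Delta_j}\,\phi_D(\bs z;\bs\beta).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Convergence.} Let $d\nu_j=\lambda\big(1-\cos(\beta_jq_\gamma(z_j))\big)\,d\mu$. A loop of
diameter less than $r\le m$ that covers $z_j$ lies in the open disk of radius $r$ around $z_j$. It
therefore stays in $D$ and covers no other marked point. So
\begin{equation}\label{split}
\nu=\nu_1+\dots+\nu_n\quad\text{on }\{\diam\gamma<m\}.
\end{equation}
Lemma~\ref{scaling} now gives $M(\delta)=M(m)+2\Sigma\log(m/\delta)$ for $\delta\le m$. In view of
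\eqref{exp}, the renormalized correlator is constant there, and
\begin{equation}\label{const}
M(\delta)+2\Sigma\log\delta=-\log\phi_D\qquad\text{for all }0<\delta\le m .
\end{equation}

\emph{Covariance.} Let $\nu'$ and $M'$ be the objects attached to $D'$ and $\bs z'$. The map $f$
preserves covering and winding numbers (Lemma~\ref{top}), so by \eqref{inv} it carries $\nu$ to
$\nu'$. Thus
\begin{equation}\label{push}
M'(\delta)=\nu\big(\diam f(\gamma)\ge\delta\big).
\end{equation}
Fix $r<m$ and let $\sigma_j=\max_{|u-z_j|\le r}|f'(u)|$. A loop of diameter less than $r$ that
covers $z_j$ satisfies $\diam f(\gamma)\le\sigma_j\diam\gamma$, by the mean value inequality. For
small $\delta$, \eqref{push}, \eqref{split} and Lemma~\ref{scaling} therefore give
\[
M'(\delta)\le M(r)+\sum_j\nu_j\big(\delta/\sigma_j\le\diam\gamma<r\big)
=M(r)+\sum_j2\Delta_j\log\frac{r\sigma_j}{\delta}.
\]
Add $2\Sigma\log\delta$ to both sides and use \eqref{const} in each domain:
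\[
-\log\phi_{D'}\le-\log\phi_D+\sum_j2\Delta_j\log\sigma_j .
\]
Letting $r\to0$ yields $\phi_{D'}\ge\prod_j|f'(z_j)|^{-2\Delta_j}\phi_D$. The same bound for
$f^{-1}$ is the opposite inequality.
\end{proof}

\subsection{The layering model in the plane}

Now $D=\C$. We take $n\ge2$, since the case $n=1$ is settled by the 1-point function.

\begin{theorem}\label{plane}
In the layering model, under \eqref{cc},
\[
\phi_\C(\bs z;\bs\beta)=\lim_{\delta\to0,\;R\to\infty}\delta^{-2\Sigma}
\Big\langle\prod_{j=1}^nV_{\beta_j}(z_j)\Big\rangle_{\delta,R}
\]
exists in $(0,\infty)$ and satisfies \eqref{cov} for every conformal map $f:\C\to\C$. If \eqref{cc}
fails, then in both models the correlator tends to $0$ as $R\to\infty$, for each $\delta>0$.
\end{theorem}

\begin{proof}
Under \eqref{cc}, $F(\gamma)=0$ unless $\gamma$ covers some $z_i$ and fails to cover some $z_j$.
Such a loop meets the segment $[z_i,z_j]$. So it meets, without covering entirely, a fixed closed
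disk containing all the points. By Lemma~\ref{thin} and \eqref{fin}, the loops of this kind with
diameter at least $\delta$ have finite mass. Hence $M(\delta)<\infty$.

By \eqref{split} and Lemma~\ref{scaling}, for $\delta\le m<R$ the renormalized correlator equals
$m^{-2\Sigma}e^{-\nu(m\le\diam\gamma<R)}$. This does not involve $\delta$, and it converges to
$m^{-2\Sigma}e^{-M(m)}$ as $R\to\infty$. So the limit exists and \eqref{const} holds. A conformal
map $f:\C\to\C$ is affine, so \eqref{push} holds too, and the covariance argument above applies
unchanged.

Suppose that \eqref{cc} fails. Let $\mathcal G$ be the set of loops with $1\le\diam\gamma<2$ that
avoid the disk $\{|z|\le1/4\}$ and wind once around it. It has positive mass, since a bridge can
stay close to a given circle. The dilates $2^k\mathcal G$ are disjoint and have equal mass. For
large $k$ their loops have $q_\gamma(z_j)=1$ for all $j$, so that $F=1-\cos\sum_j\beta_j>0$ on them.
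Thus $M(\delta)=\infty$, and \eqref{exp} finishes the proof.
\end{proof}

\begin{remark}\label{mobius}
In \cite{CGK}, covariance in the plane is also used for M\"obius maps $f$ with a finite pole (not
at any $z_j$). This extension follows from a theorem of Werner \cite[Theorem~1 and Section~4]{W}:
the outer boundary $\partial\bar\gamma$ is almost everywhere a simple loop, and its distribution
under $\mu$ is M\"obius invariant. Indeed, almost no loop passes through a marked point, and under
\eqref{cc} one may compute $F$ by summing the charges on either side of $\partial\bar\gamma$. Hence
\eqref{push} holds with $f(\partial\bar\gamma)$ in place of $f(\gamma)$. The rest of the argument is
the same, with $r$ smaller than the distance from the points to the pole.
\end{remark}

\subsection{The 2- and 3-point functions in the layering model}

\begin{theorem}\label{twothree}
There is a universal constant $K\in(0,\infty)$ such that, under \eqref{cc},
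\begin{align*}
\phi_\C(z_1,z_2;\bs\beta)&=\big(K|z_1-z_2|\big)^{-2(\Delta_1+\Delta_2)},\\
\phi_\C(z_1,z_2,z_3;\bs\beta)&=\prod_{i<j}\big(K|z_i-z_j|\big)^{-2(\Delta_i+\Delta_j-\Delta_k)},
\end{align*}
where $k$ is the index other than $i$ and $j$.
\end{theorem}

\begin{proof}
Let $x_j=q_\gamma(z_j)\in\{0,1\}$ and $c_j=1-\cos\beta_j$, so that $\lambda c_j=10\Delta_j$. For
$d=|z_i-z_j|$, the integral of $(x_i-x_j)^2$ over $\{\diam\gamma\ge d\}$ is finite, as in the
previous proof. It does not depend on the two points, since $\mu$ is invariant under similarities.
Call it $\frac25\log K$. A loop of diameter less than $d$ covers at most one of the two points, so
Lemma~\ref{scaling} gives
\[
\int_{\{\diam\gamma\ge\delta\}}(x_i-x_j)^2\,d\mu=\frac25\log\frac{Kd}{\delta}\qquad(\delta\le d).
\]
For $n=2$ and $n=3$ respectively, \eqref{cc} implies
\[
F=\tfrac12(c_1+c_2)(x_1-x_2)^2,\qquad F=\tfrac12\sum_{i<j}(c_i+c_j-c_k)(x_i-x_j)^2 .
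\]
Indeed, both sides vanish when all the $x_j$ agree, and both equal $c_i$ when $x_i$ differs from the
rest. Integrate these identities and apply \eqref{const}.
\end{proof}

The resulting relation between the 2- and 3-point constants was found in \cite{CFGK}, which also
uses linear relations among loop weights.

\section{Conclusions}

The dimension of an operator is half the weight, per unit of logarithmic scale, of the loops around
its insertion point. Near that point a conformal map shifts the logarithmic scale by $\log|f'|$,
and this shift produces the factor in \eqref{cov}. Nothing else about the two models enters, which
is why one proof serves for both.

We have not given a new derivation of the areas \eqref{areas}; the value $\pi/5$ is obtained in
\cite{GT} from SLE$_{8/3}$. Nor do we treat the winding model in the plane under \eqref{cc}, a case
that \cite{CGK} lists as open.

\section{Appendix. Two lemmas on loops}

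The first lemma is the topological fact behind \eqref{push}. The second is needed only in the plane.

\begin{lemma}\label{top}
Let $f:D\to D'$ be a conformal bijection of bounded domains that preserves the outer boundary. In
both models, $q_{f(\gamma)}(f(z))=q_\gamma(z)$ for every loop $\gamma$ in $D$ and every $z\in D$.
\end{lemma}

\begin{proof}
We may assume $z\notin\gamma$. The closed set $O_D$ is connected, unbounded and disjoint from
$\gamma$, so it is at positive distance from $\bar\gamma$. The same holds in $D'$. Hence there is a
point $w=w_k\in D$ such that $\gamma$ does not cover $w$ and $f(\gamma)$ does not cover $f(w)$.

\emph{Layering.} The point $z$ is uncovered exactly when it can be joined to $w$ in
$\C\setminus\gamma$. By Janiszewski's theorem, two disjoint closed subsets of the sphere, neither of
which separates $z$ from $w$, do not separate them together. Applied to $\gamma$ and the complement
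of $D$, this shows that $z$ is uncovered exactly when it can be joined to $w$ in $D\setminus\gamma$.
That condition is preserved by $f$.

\emph{Winding.} The function $g(u,z)=(f(u)-f(z))/(u-z)$ extends continuously and without zeros to
$D\times D$. The winding number of $g(\gamma,z)$ around $0$ is therefore independent of $z\in D$.
For $z\notin\gamma$ it equals $q_{f(\gamma)}(f(z))-q_\gamma(z)$, which vanishes at $z=w$.
\end{proof}

\begin{remark}\label{annulus}
Covariance fails for $D=D'=\{1/2<|z|<2\}$, $f(z)=1/z$, $n=1$ and $\beta=\pi$. The map $f$ preserves
the class of loops that do not cover $0$, and preserves $q$ on that class. By the proof of
Theorem~\ref{main}, these loops contribute a covariant factor to $\phi_D(z)$. The other loops have
finite mass and contribute $e^{-h(z)}$, where
\[
h(z)=\lambda\int_{\{0\in\bar\gamma\}}\big(1-\cos(\pi q_\gamma(z))\big)\,d\mu_D .
\]
By dominated convergence, $h(z)\to0$ as $|z|\to2$, whereas
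$h(z)\to2\lambda\mu_D(q_\gamma(0)\text{ is odd})>0$ as $|z|\to1/2$. So $h(z)\neq h(1/z)$ near the
boundary.
\end{remark}

\begin{lemma}\label{thin}
Let $U$ be a closed disk of radius $s>0$. The loops of diameter at least $s$ that meet $U$ but do not
cover all of $U$ have finite $\mu$-mass.
\end{lemma}

\begin{proof}
By scaling and translation, let $U$ be the unit disk. Let $p(x,t)$ be the probability that the
bridge of duration $t$ rooted at $x$ is such a loop, and put $\rho=1+|x|$. We claim that there are
constants $C,a>0$ with
\begin{equation}\label{two}
p(x,t)\le C\min\big(t^2\rho^{-4},\ \rho^{-a}\big).
\end{equation}
Splitting the integral at $t=\rho^{2-a/2}$ then gives
$\int_0^\infty p(x,t)\,t^{-2}dt\le2C\rho^{-2-a/2}$. This is integrable in $x$, which proves the lemma.

Such a loop has diameter at least $\max(1,|x|-1)\ge\rho/3$. The first bound in \eqref{two} is
therefore Markov's inequality for $t^2(\diam B)^4$.

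For the second we may assume $|x|\ge2$. Either the bridge or its time reversal reaches $U$ by time
$t/2$, without having first separated $U$ from infinity. On $[0,t/2]$ the law of the bridge has
density $2e^{-|W_{t/2}-x|^2/t}\le2$ with respect to a Brownian motion $W$ started at $x$. So
$p(x,t)$ is at most $4$ times the probability that $W$ reaches $U$ without first separating it from
infinity.

On its way, $W$ crosses the annuli $\{2^k<|u|<2^{k+1}\}$ for $0\le k<\lfloor\log_2|x|\rfloor$.
Between its first visit to the middle circle of such an annulus and its next exit from the annulus,
it separates $U$ from infinity with probability $c>0$. By scaling and rotation, $c$ depends neither
on $k$ nor on the starting point. These time intervals are successive, so the strong Markov property
gives $p(x,t)\le4(1-c)^{\lfloor\log_2|x|\rfloor}$, as required.
\end{proof}

\end{document}
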